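# The gap above two: normal covering numbers of finite simple groups of large rank

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a finite non-abelian simple group. The *normal covering number* $\gamma(G)$ is the least number of proper subgroups, called *components*, whose conjugates cover $G$. The *weak normal covering number* $\gamma_w(G)$ is defined in the same way with $\mathrm{Aut}(G)$-conjugates. Let $\kappa(G)$ be the largest number of nontrivial conjugacy classes such that any two elements from different classes generate $G$, and define $\kappa_w(G)$ likewise with $\mathrm{Aut}(G)$-classes. Then $\kappa_w\le\gamma_w\le\gamma$ and $\kappa_w\le\kappa\le\gamma$. The *rank* of a group of Lie type means the rank of the ambient algebraic group.

### Previously known results

Bubboloni, Spiga and Weigel [BSW, Theorem 1.3] classified the simple groups for which $\gamma_w$ or $\gamma$ takes the least possible value $2$. In large rank, the only examples are Dye's groups $\mathrm{Sp}_{2r}(q)$ with $q$ even [D], and every other group has $\gamma_w\ge3$. They conjectured that, apart from Dye's groups, bounded $\gamma$ forces bounded order or bounded rank [BSW, Conjecture 1.8]. For unitary, symplectic and orthogonal groups, I know of no earlier lower bound that grows with the rank.

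Britnell and Maróti [BM] proved $\gamma(\mathrm{PSL}_n(q))>n/\pi^2$ and $\kappa(\mathrm{PSL}_n(q))>n/12$, and placed $\liminf\gamma/n$ in $[1/\pi^2,1/6]$. For even $n>2$ they proved $\gamma(\mathrm{PSL}_n(q))\le g(n)$, where
$$g(n)=\begin{cases}\dfrac n4\Big(1-\dfrac1\ell\Big)+2&\text{if $\ell$ is the least odd prime divisor of $n$},\\[2mm] \dfrac n4+1&\text{if $n$ is a power of $2$.}\end{cases}$$
They proved equality when $n$ has at most two prime divisors, or is $6$ or $10$ times a prime.

For alternating groups, $\gamma(A_n)$ grows linearly [BPS]. Eberhard and Mellon [EM] related it to additive combinatorics and proved $\gamma(A_n)\ge(1/6-o(1))n$ for odd $n$.

### New results

All thresholds and error terms below are independent of $q$.

**Theorem A.** *Let $G$ be a finite simple group of Lie type of rank $r\ge3$.*

1. *If $G=\mathrm{Sp}_{2r}(q)$ with $q$ even, then $\gamma_w(G)=\gamma(G)=2$.*
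2. *If $G=\Omega_{2r+1}(q)$ with $q$ odd, then $\gamma_w(G)=\gamma(G)=3$.*
3. *If $G=\mathrm{PSL}_n(q)$ with $n$ even and sufficiently large, then $\gamma_w(G)=\gamma(G)=g(n)$. In particular, both equal $n/6+2$ when $6\mid n$.*
4. *Suppose that $G$ is not as in (1) or (2), and is not $\mathrm{PSL}_n(q)$ with $6\mid n$. Then*
$$\gamma_w(G)\ge\big(\tfrac15-o(1)\big)r\qquad(r\to\infty).$$
*For $G=\mathrm P\Omega^\pm_{2r}(q)$, the constant $1/5$ can be replaced by $1/4$.*

The new parts are (3) and (4). The constant $1/5$ is best possible, by (3) with $\ell=5$. So in large rank the next possible value after $2$ and $3$ is $(r+1)/6+2$, and it is attained exactly by $\mathrm{PSL}_{r+1}(q)$ with $6\mid r+1$.

Part (1) and the lower bound in (2) are in [BSW]. The upper bound in (2) is elementary and presumably folklore: every element of $\Omega_{2r+1}(q)$ has eigenvalue $1$, and there are three orbits on $1$-spaces. It shows that [BSW, Conjecture 1.8], as stated, needs a second exceptional family. The next theorem proves the corrected conjecture with an explicit bound.

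**Theorem B.** *Let $G$ be a finite simple group of Lie type of any rank $r$, not as in Theorem A(1) or A(2). Then*
$$\gamma_w(G)\ge\kappa_w(G)\ge r/12-3.$$
*Consequently, a simple group with $\gamma_w\le c$ is sporadic, or alternating of degree $O(c)$, or of Lie type of rank at most $12c+36$, or as in Theorem A(1) or A(2).*

For example, in rank $r\ge73$ we have $\gamma_w(G)=3$ if and only if $G=\Omega_{2r+1}(q)$ with $q$ odd.

The method has three further consequences. Call $X\subseteq\mathbb Z/m$ *coprime-sum-free* if there are no $x,y,x+y\in X$ with $\gcd(x,y,m)=1$.

**Theorem C.**

1. *For even $m$, the largest symmetric coprime-sum-free subset of $\mathbb Z/m$ has size $(1+1/\ell)m/2$. Here $\ell$ is the least odd prime divisor of $m$, and $1/\ell=0$ if there is none.*
2. *For odd $n$, we have $\gamma_w(A_n)\ge(1/5-o(1))n$.*
3. *As $n$ runs through the primorials, $\kappa(\mathrm{PSL}_n(q))\le(3/4+o(1))\,\gamma_w(\mathrm{PSL}_n(q))$.*

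Part (1) solves [EM, Problem 1.2] for all even moduli; the case $6\mid m$ is in [EM]. Part (3) answers in the negative the question in [BSW, §1.3] of whether $\kappa\ne\gamma$ for only finitely many simple groups.

The use of elements with three blocks comes from [BM]. The reduction to coprime-sum-free sets comes from [EM], where the pairing used in §2 also appears for the moduli $2^k$ and $2p$. The main new ingredients are an extremal choice of the pairing and the use of non-semisimple elements. The group theory depends on the classification of finite simple groups.

## 2. Coprime sums in $\mathbb Z/m$

For a finite set $S$ of primes, put $w(S)=\sum_{\ell\in S}1/\ell$.

**Lemma 2.1.** *Let $\ell_0\ge5$ be prime and let $L$ be a finite set of primes $\ge\ell_0$. Let $T\subseteq L$ contain each $\ell$ independently with probability $1/\ell$.*

(a) *If $0\le b\le1/\ell_0$, then $\Pr(w(T)<b)\ge(\ell_0-1)b/2$.*

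(b) *For every $S\subseteq L$, we have $\Pr\big(T\cap S\ne\varnothing,\ w(T)\ge w(S)\big)\le1/\ell_0$.*

(c) *If $\ell_0\ge7$ and $t>0$, then $\Pr(w(T)\ge t)\le0.0015/t^3$.*

*Proof.* Let $v\ge5$ be prime. The primes $\ell\ge v$ lie in two classes modulo $6$, so convexity gives
$$\sum_{\ell\ge v}\frac1{\ell^2}\le\frac1{v^2}+\frac1{(v+2)^2}+\frac1{6(v+3)}+\frac1{6(v+5)}\le\frac1{2v}.\tag{2.1}$$
The last inequality is checked directly for $v=5,7,11$. For $v\ge12$ it follows from $2/v^2+1/(3v)\le1/(2v)$. In particular, $\mathbb E\,w(T)\le1/(2\ell_0)$.

(a) Assume $b>0$. The probability that $T$ contains no prime $\le1/b$ is at least
$$\prod_{j=\ell_0}^{\lfloor1/b\rfloor}(1-1/j)\ge(\ell_0-1)b.$$
By (2.1), the contribution of the larger primes to $w(T)$ has mean at most $b/2$. It is therefore less than $b$ with probability at least $1/2$. These two events are independent.

(b) This is clear if $|S|\le1$. Otherwise put $\ell_1=\min S$, $a=1/\ell_1$, $b=w(S)-a$ and $T'=T\setminus\{\ell_1\}$. For $\ell\in S\setminus\{\ell_1\}$ we have $w(S)-1/\ell\ge\max(a,b)$. Split according to whether $\ell_1\in T$. The union bound and Markov's inequality show that the required probability is at most
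$$a\Pr(w(T')\ge b)+\frac{(1-a)b}{2\ell_0\max(a,b)}.$$
If $b\ge a$, each term is at most $1/(2\ell_0)$, by Markov's inequality again. If $b<a$, then by (a) the sum is at most
$$a\Big(1-\frac{(\ell_0-1)b}2\Big)+\frac{(1-a)b}{2\ell_0a}.$$
This is affine in $b$. At $b=0$ it equals $a\le1/\ell_0$. At $b=a$ it equals $a-(\ell_0-1)a^2/2+(1-a)/(2\ell_0)$, which increases for $0\le a\le1/\ell_0$ and equals $1/\ell_0$ at $a=1/\ell_0$.

(c) Put $s_j=\sum_{\ell\ge7}\ell^{-j}$. The sums of $\ell^{-2},\ell^{-3},\ell^{-4}$ over all primes are $0.45224\ldots$, $0.17476\ldots$ and $0.07699\ldots$. Hence $s_2<0.052$, $s_3<0.0048$ and $s_4<0.0006$, so
$$\mathbb E\,w(T)^3\le s_4+3s_3s_2+s_2^3<0.0015.$$
Apply Markov's inequality. ∎

Let $B=-B\subseteq\mathbb Z/m$. Say that $B$ *misses* $(x,y)$ if $\gcd(x,y,m)=1$ and $x,y,x+y\notin B$. Call $B$ *$\Delta$-blocking* if, for each $x$, it misses at most $\Delta$ pairs $(x,y)$. Thus $B$ is $0$-blocking exactly when its complement is coprime-sum-free.

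If $B$ misses at most $\Delta^2$ pairs in all, it becomes $\Delta$-blocking after adjoining at most $\Delta$ residues, namely those $x$ that violate the condition. In particular:

> $(*)$ A symmetric set missing $o(m^2)$ pairs becomes $o(m)$-blocking after adjoining $o(m)$ residues.

**Proposition 2.2.** *Let $B\subseteq\mathbb Z/m$ be $\Delta$-blocking.*

(a) *Suppose $6\nmid m$. Let $\ell_0$ be the least prime $\ge5$ dividing $m$, with $1/\ell_0=0$ if there is none. Then $|B|\ge(1-1/\ell_0)m/2-2\Delta$.*

(b) *Suppose $6\mid m$. Then either $|B|\ge2m/5-3\Delta$, or $B$ contains more than $19/20$ of the residues coprime to $6$.*

*Proof.* Put $k=\gcd(m,6)$. Let $\beta_i=\beta_{-i}$ be the density of $B$ in the class $i$ modulo $k$. Let $S(y)$ be the set of primes $\ge5$ dividing $\gcd(y,m)$. For $y$ uniform in any class modulo $k$, the set $S(y)$ is distributed as in Lemma 2.1.

Let $A=\{x\notin B:x\equiv1\bmod k\}$. For $x\in A$, and $y$ uniform in the class $1$, put
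$$\tau(x)=\Pr(S(x)\cap S(y)\ne\varnothing),\qquad\pi(x)=\Pr(y\in A,\ S(x)\cap S(y)\ne\varnothing).$$
Pair $y$ with $x+y$. With at most $\Delta$ exceptions, one of the two lies in $B$ unless $y\notin B$ and $S(x)\cap S(y)\ne\varnothing$. Let $y$ run over the classes $-1$, $1$ and $2$, and use $B=-B$. With $\eta=k\Delta/m$, this gives
$$\beta_0+\beta_1\ge1-\pi(x)-\eta,\qquad\beta_1+\beta_2\ge1-\pi(x)-\eta,\qquad\beta_2+\beta_3\ge1-\tau(x)-\eta.\tag{2.2}$$

(a) Here $k\le3$. If $A$ is empty, then $|B|\ge m/2$. Otherwise choose $x\in A$ minimising $w(S(x))$. Lemma 2.1(b) gives $\pi(x)\le1/\ell_0$. The first two inequalities in (2.2) yield $|B|\ge(1-\pi(x)-\eta)m/2$. This is immediate for $k\le2$. For $k=3$, use $\beta_2=\beta_1$ and $3|B|/m=(\beta_0+\beta_1)+\frac12(\beta_1+\beta_2)$.

(b) We may assume $5\mid m$, because the preimage of $B$ in $\mathbb Z/5m$ is $5\Delta$-blocking and has the same densities. Adding the inequalities (2.2) gives
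$$6|B|/m\ge3-2\pi(x)-\tau(x)-18\Delta/m.$$
So it suffices either to find $x\in A$ with $2\pi(x)+\tau(x)\le3/5$, or to show that $\Pr(y\in A)<1/20$.

Put $z(y)=w(S(y)\setminus\{5\})$ and $\Psi(t)=\Pr(z(y)\ge t)$, so that $\Psi(t)\le0.0015/t^3$. Let $b$ be the minimum of $z$ on the multiples of $5$ in $A$, and let $c$ be its minimum on the rest of $A$. An empty minimum is $\infty$.

*Case 1: $c\le1/3$.* Take $x\in A$ with $5\nmid x$ and $z(x)=c$. Then $\tau(x)\le c$. Splitting according to whether $5\mid y$, and using Lemma 2.1(b) with $\ell_0=7$, gives $\pi(x)\le c/5+\frac45\min(1/7,\Psi(c))$. Hence
$$2\pi(x)+\tau(x)\le\tfrac75c+\tfrac85\min(1/7,\Psi(c)).$$
For $c\le1/4$ this is at most $7/20+8/35<3/5$. For $1/4\le c\le1/3$ it is at most $1.4c+0.0024/c^3$, which is convex and less than $0.54$ at both endpoints.

*Case 2: $c>1/3$ and $b\le3/10$.* Take $x\in A$ with $5\mid x$ and $z(x)=b$. Then $\tau(x)\le1/5+4b/5$. If $y\in A$ is not a multiple of $5$ and $\ell\in S(y)$, then $z(y)-1/\ell>1/3-1/7=4/21$. Since $\Psi(4/21)<1/4$, we get $\pi(x)\le\Psi(b)/5+b/5$. Hence
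$$2\pi(x)+\tau(x)\le\tfrac15+\tfrac25\big(\Psi(b)+3b\big).$$
For $b\le1/7$, Lemma 2.1(a) gives $\Psi(b)+3b\le1$. The same bound holds on $[1/7,3/10]$, because $0.0015/b^3+3b$ is convex and less than $0.96$ at both endpoints.

*Case 3: $c>1/3$ and $b>3/10$.* Then $\Pr(y\in A)\le\frac15\Psi(3/10)+\frac45\Psi(1/3)<0.044<1/20$. ∎

**Proof of Theorem C(1).** If $3\nmid m$, the upper bound is Proposition 2.2(a) with $\Delta=0$. If $3\mid m$, it is [EM, Proposition 5.4], which states that a coprime-sum-free set has size at most $2m/3$. The residues divisible by $2$ or by $\ell$ attain the bound. ∎

**Proof of Theorem C(2).** Take a weak normal covering of $A_n$ by maximal subgroups. Let $B\subseteq\mathbb Z/n$ consist of the residues $\pm k$ such that some component is the stabiliser of a $k$-set. Since $n$ is odd, every permutation with three cycles lies in $A_n$.

Only $n^{1+o(1)}$ partitions of $n$ into three parts with greatest common divisor $1$ occur as cycle types in proper transitive subgroups of $A_n$ [EM, Lemmas 3.1 and 3.2, and the proof of Proposition 5.3]. Three nonzero residues $x,y,-x-y$ are represented, after possibly negating all of them, by positive integers with sum $n$. So $B$ misses $o(n^2)$ pairs. By $(*)$ and Proposition 2.2(a), there are at least $|B|/2\ge(1/5-o(1))n$ components. ∎

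## 3. Maximal overgroups

Let $\Omega$ be one of
$$\mathrm{SL}_m(q),\qquad\mathrm{SU}_m(q),\qquad\mathrm{Sp}_{2m}(q)\ (q\text{ odd}),\qquad\Omega^\pm_{2m}(q),$$
and let $G=\Omega/Z(\Omega)$. The natural module $V$ has dimension $n=um$, where $u=1$ in the first two cases and $u=2$ in the others. Its field $\mathbb F$ has order $Q=p^f$, where $Q=q^2$ in the unitary case and $Q=q$ otherwise. We assume $n>20$.

We identify maximal subgroups of $G$ with those of $\Omega$, and take all components to be maximal. A component *covers* $g$ if one of its images under $\mathrm{Aut}(G)$ contains $g$. Automorphisms of $G$ are induced by semilinear similarities of $V$, together with duality in the linear case.

By Aschbacher's theorem [KL, Theorem 1.2.1], a maximal subgroup lies in one of the classes $\mathcal C_1,\dots,\mathcal C_8,\mathcal S$. The classes that will survive are:

- $\mathcal C_1$: subspace stabilisers;
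- $\mathcal C_2$: stabilisers of direct decompositions into summands of equal dimension;
- $\mathcal C_3$: normalisers of extension fields of prime degree;
- $\mathcal C_8$: groups of similarities of a nondegenerate form. For our groups, these occur only in the linear case.

Let $N_d$ be the largest divisor of $p^{fd}-1$ that is coprime to $p^i-1$ for all $0<i<fd$. Each of its prime divisors is congruent to $1$ modulo $fd$.

Say that $g\in\Omega$ is *anchored at* a $d$-dimensional subspace $W$ if some power $h$ of $g$ has order $N_d$, acts irreducibly on $W$, and acts trivially on a complement. For every nontrivial power of $h$, the eigenvalues on $W$ then have degree $fd$ over $\mathbb F_p$. In particular, every such power is irreducible on $W$.

**Lemma 3.1.** *Let $g$ be anchored at $W$, where $\dim W=d$. Assume either*

(i) *$d\ge n^{2/3}$ and $n$ is sufficiently large, or*

(ii) *$\max(20,n/2)<d\le n-4$.*

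*Then the following hold.*

(a) *Every maximal subgroup containing $g$ lies in $\mathcal C_1\cup\mathcal C_2\cup\mathcal C_3\cup\mathcal C_8$.*

(b) *If $g$ permutes the summands of a direct decomposition of $V$, then $W$ lies in a $g$-invariant summand.*

(c) *If $g$ normalises a field $K$ with $\mathbb F\subseteq K\subseteq\mathrm{End}_{\mathbb F}(V)$, then $g$ centralises $K$.*

*Proof.* Write $N=N_d$ and $E=fd$. We first show that
$$N>n+2,\quad\text{and no element of $S_{n+2}$ has order $N$.}\tag{3.1}$$

Under (i), the standard cyclotomic estimates give $N\ge\Phi_E(p)/E\ge2^{\varphi(E)}/(4E)>\exp(n^{3/5})$. By Landau's theorem, element orders in $S_{n+2}$ are at most $\exp(O(\sqrt{n\log n}))$.

Under (ii), we have $E>20$, so Hering's theorem [GM, Lemma 2.1] gives $N>2E+1\ge n+2$. Every prime divisor of $N$ exceeds $(n+2)/2$. This proves (3.1) in both cases.

(b) By (3.1), some nontrivial power $h_0$ of $h$ fixes every summand. The subspace $W=[V,h_0]$ is the only nontrivial composition factor of $h_0$, so it lies in one summand. Since $g$ fixes $W$, it fixes that summand.

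(c) The element $h_0=h^{[K:\mathbb F]}$ is nontrivial by (3.1), and it centralises $K$. So $K$ preserves $W=[V,h_0]$. On $W$, both $g$ and $K$ lie in the centraliser algebra of $h_0$, which is a field. Hence they commute on $W$. Since $K$ acts faithfully on $W$, the automorphism of $K$ induced by $g$ is trivial.

(a) Let $M$ be a maximal subgroup containing $g$. Let $h_1$ be a power of $h$ of prime order $\ell$. Then $\ell>E$, and $\ell$ does not divide $|\mathrm{GL}_j(Q)|$ for any $j<d$.

- If $M\in\mathcal C_4$, write $V=V_1\otimes V_2$ with $2\le\dim V_2\le\sqrt n<d$. Then $h_1\in\mathrm{GL}(V_1)\otimes1$, so $h_1$ has no simple eigenvalue. This is false.
- If $M\in\mathcal C_7$, then $\ell$ divides $|\mathrm{GL}_j(Q)|\,t!$ with $j\le\sqrt n$ and $t\le\log_2n$. This is impossible.
- If $M\in\mathcal C_5$, then $h_1$ is defined over a proper subfield of $\mathbb F$, because $\ell\nmid Q-1$. A nontrivial eigenvalue of $h_1$ has more than $d$ conjugates over that subfield. But $h_1$ has only $d$ nontrivial eigenvalues.

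It remains to exclude $\mathcal C_6$ and $\mathcal S$. Note that $h$ has order $N$ modulo scalars.

Under (ii), use the theorem of Guralnick, Penttila, Praeger and Saxl [GPPS] in the form [BSW, Theorem 2.6]. It says that if $|M|$ is divisible by a primitive prime divisor of $Q^d-1$, where $n/2<d\le n-4$, then $M\notin\mathcal C_6$, and $M\in\mathcal S$ only if its socle modulo scalars is $A_{n+1}$ or $A_{n+2}$. These alternating groups are excluded by (3.1).

Now assume (i). Members of $\mathcal C_6$ have order $\exp(O(\log^2n))<N$ modulo scalars. So let $M\in\mathcal S$, with socle $Y$ modulo scalars.

If $Y$ is alternating, it has degree at most $n+2$ [KL, Proposition 5.3.7], contrary to (3.1). If $Y$ is sporadic, or of Lie type in characteristic other than $p$, then $|\mathrm{Aut}\,Y|\le\exp(O(\log^2n))<N$, by the Landazuri–Seitz bounds [KL, Theorem 5.3.9].

Finally, let $Y$ be of Lie type of rank $\rho$ over $\mathbb F_{p^e}$. By the definition of $\mathcal S$, the module $V$ is absolutely irreducible and is not realised over a proper subfield. It is also not the natural module of $Y$ up to automorphisms, since the conditions on fields and forms in that definition would then give $Y=G$. Hence $\rho=O(\sqrt n)$ by [KL, Proposition 5.4.11], and $n\ge2^{e/f}$ by [KL, Proposition 5.4.6 and Remark 5.4.7].

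Thus $\ell>fn^{2/3}>\max(e,\rho+1,3)$, so $\ell\nmid|\mathrm{Out}\,Y|$. Therefore $\ell$ divides $|Y|$, and hence divides $p^{ei}-1$ for some $i\le\max(2\rho+2,30)$. It follows that
$$fn^{2/3}\le fd\le ei=O(f\sqrt n\log n),$$
which is false for large $n$. ∎

We also need the following fact.

**Lemma 3.2.** *Let $a\ge6$, and let $\lambda\in\mathbb F_{q^a}^*$ have order at least $q^{a-2}$. Then $\lambda^{(q-1)(p^j+1)}\ne1$ for every $j\ge0$.*

*Proof.* Suppose equality holds, and write $q^a=p^e$. We may reduce $j$ modulo $e$, and we may replace $j$ by $e-j$. So assume $p^j\le q^{a/2}$. Then $(q-1)(p^j+1)<q^{a/2+1}\le q^{a-2}$, a contradiction. ∎

## 4. Linear groups

Let $\Omega=\mathrm{SL}_n(q)$. To a partition of $n$ into at most three distinct parts, attach the following *test element*. It acts on $V=\bigoplus_a\mathbb F_{q^a}$, where $a$ runs over the parts, and multiplies $\mathbb F_{q^a}$ by an element of order $(q^a-1)/(q-1)$.

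The summands are irreducible and pairwise non-isomorphic, and the determinant on each is $1$. The element is anchored at the largest summand, whose dimension $d$ exceeds $n/3$.

**Lemma 4.1.** *Assume (i) or (ii) of Lemma 3.1. A maximal subgroup $M$ containing the test element $g$ satisfies one of the following.*

- *$M$ is the stabiliser of a $k$-space, and $k$ or $n-k$ is a part.*
- *$M\in\mathcal C_2$ has two summands, and $n/2$ is a part.*
- *$M\in\mathcal C_3$, and the degree of its field divides every part.*

*Proof.* Invariant subspaces of $g$ are sums of summands. This deals with $\mathcal C_1$. It also deals with $\mathcal C_2$, by Lemma 3.1(b) and $d>n/3$. If $M\in\mathcal C_3$, then by Lemma 3.1(c) each summand is a vector space over the extension field.

If $M\in\mathcal C_8$, the eigenvalues of $g$ are permuted by $\mu\mapsto\xi\mu^{-\theta}$, for some $\xi\in\mathbb F^*$ and $\theta\in\{1,\sqrt q\}$. This map preserves degrees over $\mathbb F$. So an eigenvalue $\lambda$ of degree $d$ satisfies $\xi\lambda^{-\theta}=\lambda^{q^i}$ for some $i\ge1$. This contradicts Lemma 3.2 with $p^j=q^i/\theta$. ∎

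**Proof of Theorem A for linear groups.** Let $n$ be large and fix a weak normal covering of size $\gamma_w$. Define $B\subseteq\mathbb Z/n$ as follows. For each component that is the stabiliser of a $k$-space, put $\pm k$ in $B$. For each component in $\mathcal C_2$ with two summands, put $n/2$ in $B$. If there are $s$ remaining components, then
$$\gamma_w\ge|B|/2+s.$$
By Lemma 4.1:

> $(\dagger)$ If a partition into at most three distinct parts has no part in $B$, then one of the $s$ remaining components lies in $\mathcal C_3$ and has degree dividing every part.

We claim that $B$ is $0$-blocking. A missed pair gives three non-negative integers outside $B$, with sum $n$ and greatest common divisor $1$. If they are positive and distinct, this contradicts $(\dagger)$. Otherwise one of them, say $a$, is coprime to $n$, and the partition $(a,n-a)$ contradicts $(\dagger)$.

For odd $n$, Proposition 2.2(a) now gives $\gamma_w\ge n/5$.

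Let $n$ be even. Applying $(\dagger)$ to the partition $(n)$ shows that some remaining component $M$ lies in $\mathcal C_3$. Let $k$ be its degree. By Theorem C(1), $|B|\ge(1-1/\ell)n/2$. This gives $\gamma_w\ge g(n)$ if $n$ is a power of $2$, or if $s\ge2$.

Suppose instead that $s=1$ and $n$ is not a power of $2$. We show that $B$ contains every $a$ with $0<a<n$ and $k\nmid a$. For $a\ne n/2$, apply $(\dagger)$ to $(a,n-a)$.

If $a=n/2$, then $k=2$ and $a$ is odd. Choose $\lambda\in\mathbb F_{q^a}$ of order $N_a$, and let $x$ act on $\mathbb F_{q^a}\oplus\mathbb F_{q^a}$ as $(\lambda,\lambda^{-1})$. Since $a$ is odd, $\lambda^2$ and $\lambda^{-2}$ are not conjugate over $\mathbb F$. So $x^2$ has two non-isomorphic irreducible summands of odd dimension, and it centralises no quadratic extension field. Thus $M$ does not cover $x$. The component covering $x$ therefore either stabilises an $(n/2)$-space or lies in $\mathcal C_2$ with two summands. In both cases $n/2\in B$.

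Hence $|B|\ge n/2$ and $\gamma_w\ge n/4+1>g(n)-1$. Since $g(n)$ is an integer, again $\gamma_w\ge g(n)$.

The upper bound $\gamma\le g(n)$ of [BM, Theorems 1.1(1) and 1.3(1)] completes the proof of A(3). If $n$ is even and $3\nmid n$, then $g(n)>n/5$. So A(4) holds for linear groups. ∎

## 5. Unitary, symplectic and orthogonal groups

### 5.1. Test elements

A *block of size $a$* is a nondegenerate space of dimension $ua$ together with an isometry. We use three kinds, with $a\ge6$ in each. The forms are the standard ones of [KL, §§4.2 and 4.3].

- **Irreducible block of size $a$** (with $a$ odd in the unitary case). The space is $\mathbb F_{q^{2a}}$, with the form obtained by a trace from its Hermitian form over $\mathbb F_{q^a}$. The isometry is multiplication by an element $\lambda$ of order $N_{ua}$. This order divides $q^a+1$, and it exceeds $1$ by Zsigmondy's theorem.
- **Split block of size $a$** (with $a$ even in the unitary case). The space is $X\oplus X^*$, where $X=\mathbb F_{q^a}$ and both halves are totally singular. The isometry multiplies $X$ by an element of order $(q^a-1)/(Q-1)$ and acts dually on $X^*$. The halves are irreducible, and they are non-isomorphic by Lemma 3.2.
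- **Jordan block of size $3a$** (with $a$ odd; unitary and symplectic cases only). The space is a $3$-dimensional Hermitian space over $\mathbb F_{q^{2a}}$, with the trace form. The isometry is $\lambda v$, where $\lambda$ is a scalar of order $N_{ua}$ and $v\in\mathrm{SU}_3(q^a)$ is regular unipotent. Its invariant subspaces form a chain $0<R<R^\perp<(\text{the block})$, with $\dim R=ua$.

In the orthogonal case, irreducible blocks have sign $-$ and split blocks have sign $+$.

Each of these isometries, extended by the identity, lies in $\Omega$. Indeed, irreducible and Jordan blocks have order coprime to $Q-1$, irreducible blocks have odd order, and split blocks lie in the perfect group $\mathrm{SL}(X)$.

A *test element* is an element of $\Omega$ that is an orthogonal sum of three blocks satisfying the following conditions.

- **(T1)** At least one block is irreducible, and at most one is a Jordan block.
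- **(T2)** After dividing the size of any Jordan block by $3$, the sizes have greatest common divisor $1$.
- **(T3)** In the symplectic and orthogonal cases, either some split block has odd size, or there are irreducible blocks with sizes of both parities.

Call a partition $(a_1,a_2,a_3)$ of $m$ *generic* if every $a_i\ge m^{3/4}$, no part divides another, and no $a_i$ or $m-a_i$ divides $m$. All but $o(m^2)$ partitions into three parts are generic. For fixed $t\ge1$, all but $o(m)$ of the partitions $(x,x+t,m-2x-t)$ are generic, because a part dividing another must divide $t$ or $m\pm t$.

**Lemma 5.1.** *Let $g$ be a test element. Assume one of the following.*

- *The sizes form a generic partition, and $m$ is large.*
- *There is no Jordan block, the sizes are distinct, and some irreducible block has size greater than $\max(20,m/2)$.*

*Then every maximal subgroup containing $g$ is the stabiliser of a subspace of one of two kinds:*

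1. *a nondegenerate subspace, which is a sum of one or two blocks;*
2. *a totally singular subspace, which is a sum of halves of distinct split blocks and possibly $R$.*

*Proof.* The minimal polynomials of different blocks are coprime. Their irreducible factors differ either in degree or in being self-dual. So every invariant subspace is the sum of its intersections with the blocks, and none has dimension $1$. This gives the conclusion for members of $\mathcal C_1$.

Choose an irreducible block $W$ of size $a$, taking the largest one under the second hypothesis. If $b$ is the size of another block, then $a\nmid b$. The order of $g$ on that block divides $q^{2b}-1$ times a power of $p$, so it is coprime to $N_{ua}$. Hence $g$ is anchored at $W$, and Lemma 3.1 applies. It remains to exclude $\mathcal C_2$ and $\mathcal C_3$.

The summands of a $\mathcal C_2$-decomposition are nondegenerate or totally singular. The invariant summand containing $W$ must be nondegenerate, so it is a sum of blocks whose total size properly divides $m$. Both hypotheses exclude this.

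Suppose $g$ lies in a member of $\mathcal C_3$, with field $K$ of prime degree $k$. Then $g$ centralises $K$. For each irreducible factor $\phi$ of the minimal polynomial of $g$, the kernel of $\phi(g)$ is a $K$-space of $\mathbb F$-dimension $\deg\phi$. So $k$ divides every such degree.

By (T2), this is impossible in the unitary case, and it forces $k=2$ in the other cases. No split block then has odd size. By (T3), there are irreducible blocks of both parities.

The form on $V$ is a trace of a $K$-bilinear or $K$-Hermitian form, so taking adjoints induces an automorphism of $K$. On an irreducible block of size $a$, this automorphism is the restriction of $\mu\mapsto\mu^{q^a}$ to $\mathbb F_{q^2}$. It is therefore trivial if and only if $a$ is even. Since both parities occur, we have a contradiction. ∎

Give a nondegenerate subspace of dimension $uk$ the *label* $\pm k\in\mathbb Z/m$. Give a totally singular subspace of dimension $j$ the label $\pm2j/u$. A component that is the stabiliser of such a subspace receives the same label. Automorphisms preserve labels, so Lemma 5.1 gives:

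> $(\ddagger)$ If $g$ is as in Lemma 5.1 and has no Jordan block, then any component covering $g$ has label $\pm a$, where $a$ is one of the three sizes.

### 5.2. Proof of Theorem A(4) for unitary and symplectic groups

Fix a weak normal covering of size $\gamma_w$, and let $B$ be the set of its labels. Then $\gamma_w\ge|B|/2$.

Every generic partition with greatest common divisor $1$ has a test element without Jordan blocks. In the unitary case, use irreducible blocks for the odd parts and split blocks for the even parts. In the symplectic case, use a split block for one odd part and irreducible blocks for the other two parts.

By $(\ddagger)$, the set $B$ misses only $o(m^2)$ pairs. By $(*)$ and Proposition 2.2, we are done unless $6\mid m$ and
$$\text{at least }\big(\tfrac{19}{120}-o(1)\big)m\text{ components have labels coprime to }6.\tag{5.1}$$

In that case, consider the integers $x\equiv3\pmod6$ for which $(x,x+6,c)$ is a generic partition, where $c=m-2x-6$. There are $(1/12-o(1))m$ of them. For each one, $6\mid c$ and $x+6<m/2$.

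At most one of $x$ and $x+6$ is divisible by $9$. So we can write $\{x,x+6\}=\{3a,b\}$ with $\gcd(a,6)=1$. Since $b=3a\pm6$, we have $\gcd(a,b)=1$.

Let $g_x$ be the sum of a Jordan block of size $3a$, an irreducible block of size $b$, and a block of size $c$. Take the last block to be split in the unitary case and irreducible in the symplectic case. Then $g_x$ is a test element.

We claim that a component covering some $g_x$ has label not coprime to $6$, and covers at most two of the $g_x$. By Lemma 5.1 there are two cases.

*Nondegenerate subspace of dimension $uk$.* Here $k$ or $m-k$ is a part, so $3\mid k$. If $k$ is odd, then $\min(k,m-k)\in\{x,x+6\}$. If $k$ is even, then $c\in\{k,m-k\}$. Either way, there are at most two choices of $x$.

*Totally singular subspace of dimension $j$.* In the symplectic case, $j=2a$. The label $\pm j$ is even, and $j$ leaves at most two choices of $x$.

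In the unitary case, the label $\pm2j$ is even and $j\in\{a,\ c/2,\ a+c/2\}$. Of these three numbers, only $c/2$ is divisible by $3$. Also
$$a<\frac m6<\frac m6+\frac c3-1\le a+\frac c2.$$
So $j$ determines which of the three expressions applies. Once we choose whether $3a=x$ or $3a=x+6$, that expression is a nonconstant linear function of $x$. Again there are at most two choices of $x$.

This proves the claim. So there are at least $(1/24-o(1))m$ components in addition to those in (5.1). Since $19/120+1/24=1/5$, the result follows. ∎

### 5.3. Proof of Theorem A(4) for $\mathrm P\Omega^\varepsilon_{2m}(q)$

Use the $(1/2-o(1))m$ generic partitions $(x,x+1,m-2x-1)$. For each, there are four ways to give signs to the parts with product $\varepsilon$. Such a sign pattern defines a test element without Jordan blocks, with two exceptions:

- all signs are $+$;
- all odd parts have sign $-$ and all even parts have sign $+$.

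Give each partition weight $1$, shared equally among its non-exceptional patterns. We show that a component covers total weight at most $2$.

Assign $(k,\delta)$ to the stabiliser of a nondegenerate $2k$-space of sign $\delta$. Assign $(k,+)$ to the stabiliser of a totally singular $k$-space. Automorphisms preserve these data. By Lemma 5.1, if a component with data $(k,\delta)$ covers a pattern, then either $k$ is a part with sign $\delta$, or $m-k$ is a part with sign $\delta\varepsilon$. In a given generic partition, this prescribes the sign of one particular part. Note that $x$ and $x+1$ are less than $m/2$.

- **$m$ odd.** The third part is even, so at most three partitions have $k$ or $m-k$ as a part. Each has three non-exceptional patterns, of which at most two are covered.
- **$m$ even and $k$ even.** The third part is odd, so at most two partitions have $k$ or $m-k$ as a part.
- **$m$ even and $k$ odd.** At most four partitions have $k$ or $m-k$ as a part. If $\varepsilon=-$, all four patterns are non-exceptional. If $\varepsilon=+$, the non-exceptional patterns are the two that give opposite signs to the two odd parts. In both cases, at most half the weight of each partition is covered.

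In every case the covered weight is at most $2$. Hence $\gamma_w\ge(1/4-o(1))m$.

Exceptional groups have bounded rank, so Theorem A is proved. ∎

## 6. Pairwise generation

**Proof of Theorem B.** The inequality is trivial for $r\le48$. So let $G$ be as in §3, with $m\ge r>48$. We adapt the disjoint triples used in [BM].

Put $t=2$ if $G$ is unitary and $m$ is odd, and $t=1$ otherwise. Consider the partitions
$$(x,\ x+t,\ m-2x-t),\qquad x\equiv t\pmod3,\quad7\le x<m/4-1.$$
There are at least $m/12-3$ of them. Their parts are distinct and have greatest common divisor $1$, and the last part exceeds $m/2>24$. Choose a test element $g_x$ for each partition as follows.

- In the linear case, use §4.
- In the unitary case, use irreducible blocks for odd parts and split blocks for even parts. The last part is odd.
- In the symplectic case and for $\Omega^-$, use three irreducible blocks.
- For $\Omega^+$, use a split block for the odd member of $\{x,x+1\}$, and irreducible blocks for the other two parts.

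By Lemmas 4.1 and 5.1, every maximal subgroup covering $g_x$ is a subspace stabiliser with label in $\pm\{x,x+t,2x+t\}$. In the linear case, the label of a $k$-space is $\pm k$.

The sets $\{x,x+t,2x+t\}$ lie in $(0,m/2)$. They are pairwise disjoint, because their entries are congruent to $t$, $2t$ and $0$ modulo $3$. So no maximal subgroup covers two different $g_x$, and $\kappa_w(G)\ge m/12-3$.

For the last assertion of the theorem, it remains to treat $A_n$. For $n>6$ we have $\gamma(A_n)\le2\gamma_w(A_n)$, and $\gamma(A_n)$ is bounded below by a positive constant times $n$ [BPS]. ∎

**Proof of Theorem C(3).** Let $n>2$ be even. Take representatives in $\mathrm{SL}_n(q)$ of $\kappa$ pairwise generating classes of $\mathrm{PSL}_n(q)$. For each representative, list the degrees of the irreducible factors of its characteristic polynomial, with multiplicity.

Every subsum of the list is the dimension of an invariant subspace, and $\mathrm{SL}_n(q)$ is transitive on subspaces of each dimension. So a nonzero class $\pm k$ modulo $n$ occurs as a subsum for at most one representative.

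If a prime $\ell$ divides all the degrees, the representative lies in an extension field subgroup of degree $\ell$, and these subgroups form a single conjugacy class [BM, §2]. So at most $\log_2n$ representatives are of this kind.

Every other representative has an odd degree $a$. Suppose that $\pm a$ is its only odd class of subsums. Then every odd degree is congruent to $\pm a$ modulo $n$, and every even degree $c$ satisfies $a+c\equiv\pm a$. Hence $\gcd(a,n)$ divides every degree, and so equals $1$.

Each such representative therefore uses either two of the $\lceil n/4\rceil$ odd classes, or one of the $\varphi(n)/2$ classes coprime to $n$. It follows that
$$\kappa(\mathrm{PSL}_n(q))\le\tfrac12\big(\lceil n/4\rceil+\varphi(n)/2\big)+\log_2n.$$
Along the primorials, $\varphi(n)/n\to0$. So $\kappa\le(1/8+o(1))n$, whereas $\gamma_w=n/6+2$ by Theorem A(3). ∎
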